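# Hyper-Kähler sixfolds with a four-dimensional fixed locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a hyper-Kähler sixfold is of generalized Kummer type if and only if some non-trivial automorphism fixes a fourfold pointwise. No assumption is made on the deformation type or on the Betti numbers. It follows that Floccari's quotient of a $\mathrm{Kum}^3$-manifold by $(\mathbb Z/2\mathbb Z)^5$ is the only non-trivial finite symplectic quotient of a hyper-Kähler sixfold with a crepant resolution.

## 1. Introduction

Three deformation types of hyper-Kähler sixfolds are known, namely $\mathrm{K3}^{[3]}$, $\mathrm{Kum}^3$ and $\mathrm{OG6}$, and it is an open problem whether there are others. Floccari [Flo] related the first two by a quotient construction. A manifold $K$ of $\mathrm{Kum}^3$-type has $16$ involutions which act trivially on $H^2$ and fix a fourfold. They generate a group $G_K\cong(\mathbb Z/2\mathbb Z)^5$, and his main theorem is that $K/G_K$ has a crepant resolution of $\mathrm{K3}^{[3]}$-type.

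We prove the converse among all hyper-Kähler sixfolds. A single automorphism already determines the deformation type.

**Theorem 1.1.** *A hyper-Kähler sixfold is of $\mathrm{Kum}^3$-type if and only if it has an automorphism $g\ne1$ which fixes pointwise a subvariety of dimension $4$.*

Floccari's theorem thereby becomes a classification.

**Theorem 1.2.** *Let $X$ be a hyper-Kähler sixfold and let $G\neq 1$ be a finite group of symplectic automorphisms of $X$.*

1. *If $X$ is not of $\mathrm{Kum}^3$-type, then $X/G$ has terminal singularities.*
2. *The quotient $X/G$ has a crepant resolution if and only if $X$ is of $\mathrm{Kum}^3$-type and $G=G_X$.*

The closest earlier results assume the deformation type. Bertini, Grossi, Mauri and Mazzon [BGMM] determined the non-terminal quotients, and those with a crepant resolution, of Hilbert schemes and generalized Kummer varieties by groups induced from the surface. Floccari and Fu [FF] characterized the resolutions of $K/G_K$ among manifolds of $\mathrm{K3}^{[3]}$-type. In dimension four, Camere [Cam] studied involutions under a hypothesis on $b_2$ alone.

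Our proof uses a theorem from a recent preprint of Fu, Wang and Zheng [FWZ, Theorem 1.1]: *a hyper-Kähler fourfold with $b_2=23$ is of $\mathrm{K3}^{[2]}$-type.* We expect that fixed components of codimension two do not occur in dimension at least $8$, but we do not prove this.

### Overview of the contents

In Section 2 we show that the fixed fourfold $W$ is of $\mathrm{K3}^{[2]}$-type, and we compute the second Chern class of its normal bundle. In Section 3 this gives congruences for the rank $16$ lattice $L\subset H^2(W,\mathbb Z)$ orthogonal to $H^2(X)$.

To pass from numerical invariants to the deformation type, we look for the Hilbert–Chow divisor on a deformation of $X$. Section 4 shows that contracting a divisor of the right square produces a torus quotient, and that $X$ is then of $\mathrm{Kum}^3$-type. This parallels Nikulin's characterization of Kummer surfaces [Nik].

Short vectors of the dual lattice $L^*$ give divisorial contractions of $X$, which we analyse in Section 5. In Section 6 we find the required vector with theta series, by an argument modelled on Elkies' [Elk], and we prove both theorems.

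### Conventions

For $W$ of $\mathrm{K3}^{[2]}$-type, $\Lambda=H^2(W,\mathbb Z)$ carries the Beauville–Bogomolov form $(\,,)$, and $\Lambda^*=H_2(W,\mathbb Z)$. We have $[\Lambda^*:\Lambda]=2$, and $(x,x)\in-\frac12+2\mathbb Z$ for $x\in\Lambda^*\setminus\Lambda$. Moreover $H^4(W,\mathbb Q)=\mathrm{Sym}^2\Lambda_{\mathbb Q}$ and
$$\int_W x^4=3(x,x)^2,\qquad \int_W c_2(W)x^2=30(x,x),\qquad \chi(x)=\binom{(x,x)/2+3}{2}.$$

A *root* is a class $\rho\in\Lambda$ of square $-2$. Its *coroot* is $\rho/2$ if $\rho/2\in\Lambda^*$, and $\rho$ otherwise. We use the following results of Markman ([Mar11, §§6, 9], [Mar13]).

- The monodromy group is $O^+(\Lambda)$.
- If $W$ is projective, every root in $\mathrm{NS}(W)$ has a non-zero effective multiple.
- If $\alpha$ is nef and big, the prime divisors $D_i$ contracted by $\alpha$ correspond to the simple roots $\rho_i$ of $\mathrm{NS}(W)\cap\alpha^\perp$. The class of $D_i$ is $2\rho_i$ if $\rho_i/2\in\Lambda^*$, and $\rho_i$ otherwise.
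- A general contracted curve $\ell_i\subset D_i$ is smooth and rational, and its class is the coroot of $\rho_i$. (The other possibility in [Mar13, Corollary 3.6], half the coroot, does not lie in $\Lambda^*$.)

A *reflection* is a symplectic transformation with fixed space of codimension two. If a symplectic quotient has a crepant resolution, then every stabilizer is generated by reflections [Ver00].

## 2. The fixed fourfold

From now on $X$ is a hyper-Kähler sixfold, and $g\ne1$ is an automorphism fixing pointwise an irreducible fourfold $W$. The goal of this section is the following.

**Theorem 2.1.**

1. *The automorphism $g$ is a symplectic involution acting trivially on $H^2(X,\mathbb Z)$. Its fixed locus consists of $W$ and $140$ points, and $W$ is of $\mathrm{K3}^{[2]}$-type.*
2. *We have $b_2(X)=7$. For a positive rational multiple $q$ of the Beauville–Bogomolov form of $X$,*
$$\int_X\alpha^6=60q(\alpha)^3,\qquad\int_Xc_2(X)\alpha^4=288q(\alpha)^2,\qquad(\alpha|_W,\alpha|_W)=2q(\alpha).$$
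3. *Let $N$ be the normal bundle of $W$, and let $x\mapsto x_T$ be the orthogonal projection of $\Lambda_{\mathbb Q}$ onto $T=H^2(X,\mathbb Q)$. Then $\chi(N)=4$ and $\int_Wc_2(W)c_2(N)=84$. There is a primitive $\nu\in\Lambda\cap T^\perp$ such that*
$$\int_Wc_2(N)x^2=2(x,x)+4(x_T,x_T)-4\frac{(x,\nu)^2}{(\nu,\nu)}.\tag{1}$$

**Lemma 2.2.** *The automorphism $g$ acts trivially on $H^2(X,\mathbb Z)$.*

*Proof.* The symplectic form $\sigma$ does not vanish on a fourfold, so $g^*\sigma=\sigma$. Let $\omega$ be a Kähler class and put $\beta=g^*\omega-\omega$. Then $\beta\cdot[W]=0$. Every non-isotropic class satisfies hard Lefschetz [LL], so $\beta$ is isotropic. Since $\omega$ and $g^*\omega$ have the same square, the Hodge index theorem gives $\beta=0$. ∎

Hence $g$ has finite order [Huy, Proposition 9.1] and preserves the hyper-Kähler metrics. So $W$ is a smooth symplectic submanifold, and $N$ is a hyperholomorphic bundle with trivial determinant. By [HT, Theorem 2.1], the triple $(g,W,N)$ follows every deformation of $X$.

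### Fujiki relations

Let $Y$ be a compact Kähler symplectic orbifold of dimension $6$ with $h^{0,1}=0$ and $h^{2,0}=1$. It has a non-degenerate Beauville–Bogomolov form $q$. The periods of its small locally trivial deformations fill an open subset of the quadric $q=0$ [BL, §§4–5]. We recall Fujiki's argument [Fuj].

**Lemma 2.3.** *If $\gamma\in H^{12-4k}(Y,\mathbb Q)$ stays Hodge on these deformations, then $\int\gamma u^{2k}$ is a constant multiple of $q(u)^k$. If $q(u)\ne0$, then $u^2\colon H^4(Y)\to H^8(Y)$ is bijective.*

*Proof.* The integral and the determinant of $u^2$ are homogeneous polynomials in $u$, each of some even degree $2d$. They are invariant under the Hodge circle action of every deformation. Writing $u=s\sigma+u^{1,1}+t\bar\sigma$, we see that they have degree at most $d$ in $s$. So they vanish to order $d$ at each period $\sigma$, and are divisible by $q^d$. The determinant is non-zero at a Kähler class. ∎

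In particular $\mathrm{Sym}^3H^2(Y)\to H^6(Y)$ is injective, because $q^3$ induces a non-degenerate pairing on $\mathrm{Sym}^3H^2(Y)$.

**Lemma 2.4.** *The automorphism $g$ has order $2$.*

*Proof.* Suppose it has order $k\ge3$. Then $N$ is a sum of two eigenline bundles, and $X/\langle g\rangle$ has transversal $A_{k-1}$-singularities along $W$. Resolving these gives an orbifold $Y$ as above, with a chain of exceptional divisors $E_1,\dots,E_{k-1}$.

Both $Y$ and $E_1\cap E_2\cong W$ have trivial canonical class. Adjunction gives $E_1E_2(E_1+E_2)=0$ in $H^6(Y,\mathbb Q)$, which contradicts the injectivity just noted. ∎

Let $\widetilde X$ be the blow-up of $X$ along $W$, and let $e$ be the class of the exceptional divisor $\mathbb P(N)$. Put $Y=\widetilde X/\langle g\rangle$ and $c=c_2(N)$. On $\mathbb P(N)$ we have $e^2=-c$, and $e$ has degree $-1$ on the fibres.

We have $H^2(Y,\mathbb Q)=H^2(X,\mathbb Q)\oplus\mathbb Qe$. Since $\int e\alpha^5=0$ and $\int e^2\alpha^4=-\int_W\alpha^4$, this sum is orthogonal and $q(e)<0$. We scale $q$ so that $q(e)=-1$, and define $a\in\mathbb Q_{>0}$ by $\int_{\widetilde X}u^6=15a\,q(u)^3$. Expanding at $u=\alpha+te$ gives
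$$\int_W\alpha^4=3a\,q(\alpha)^2,\qquad\int_Wc\,\alpha^2=3a\,q(\alpha),\qquad\int_Wc^2=15a.\tag{2}$$

Every other component $F$ of $X^g$ is a point. Indeed, $F$ is a component of the singular locus of $Y$, so Lemma 2.3 applies to its class. If $\dim F>0$, then $\int_Fu^{\dim F}$ is positive on Kähler classes and vanishes at $e$, which is impossible.

### Riemann–Roch

**Proposition 2.5.** *The fourfold $W$ is hyper-Kähler with $b_2=23$. Moreover $a=4$, $\chi(N)=4$, $\int_Xc_2(X)\alpha^4=288q(\alpha)^2$, and $g$ has $140$ isolated fixed points.*

*Proof.* Let $\mathcal T$ be the pull-back to $\widetilde X$ of the orbifold tangent bundle of $Y$. The maps $T_{\widetilde X}\to T_X$ and $T_{\widetilde X}\to\mathcal T$ have cokernels $\mathcal O_{\mathbb P(N)}(-e)$ and $\mathcal O_{\mathbb P(N)}(2e)$. Thus in K-theory
$$T_X=\mathcal T+\mathcal O(e)+\mathcal O(-e)-\mathcal O(2e)-\mathcal O(-2e).$$
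It follows that $\mathrm{td}_X=\mathrm{td}(\mathcal T)\cosh^2(e/2)$ on $\widetilde X$, and $\mathrm{td}_W=\mathrm{td}(\mathcal T)\sinh^2(e)/e^2$ on $\mathbb P(N)$.

By Lemma 2.3 there are cubic polynomials $P,Q$ with
$$\int_{\widetilde X}\mathrm{td}(\mathcal T)\exp(u)=P(q(u)),\qquad \int_{\widetilde X}\mathrm{td}^{1/2}(\mathcal T)\exp(u)=Q(q(u)).$$
Writing $q=q(\alpha)$, we obtain
$$\int_X\mathrm{td}_X\exp\alpha=\frac{P(q)+P(q-1)}2,\qquad\int_X\mathrm{td}_X^{1/2}\exp\alpha=Q(q-\tfrac14),$$
$$\chi(\mathcal O_W)=\frac{P(0)-P(-4)}2,\qquad\chi(N)=\frac{P(-1)-P(-9)}2,\qquad\int_W\mathrm{td}_W^{1/2}=2Q'(-1).$$
In the same way, $W$ contributes $\frac12(P(0)-P(-1))=4-P(-1)$ to the holomorphic Lefschetz number of $g$. This number is $4$, so there are $64P(-1)$ isolated fixed points.

By Nieper-Wißkirchen [NW], there is $r\in\mathbb Q$ such that $\int_X\mathrm{td}_X^{1/2}\exp\alpha=\frac a{48}(q+2r)^3$ and $\int_X\mathrm{td}_X\exp\alpha$ is an odd function of $q+4r$. Put $z=8r-3$. Then
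$$P(q)=\tfrac a{48}\bigl(q+2+\tfrac z2\bigr)^3+\mu\bigl(q+2+\tfrac z2\bigr),$$
where $\mu$ is determined by $\chi(\mathcal O_X)=4$. Substitution gives
$$\chi(\mathcal O_W)=\frac{16}{z+3}+\frac{a(z-1)(z-2)}{48},\qquad A:=\int_W\mathrm{td}_W^{1/2}=\frac{az^2}{128},$$
$$\chi(N)=2\chi(\mathcal O_W)+\frac{a(13-3z)}4,\qquad 64P(-1)=(z+2)\Bigl(\frac{256}{z+3}-\frac{a(z+4)}3\Bigr).$$

We apply the Beauville–Bogomolov decomposition to $W$. If a finite étale cover has a torus factor, then $A=\chi(\mathcal O_W)=0$. This gives $z=0$ and then $\chi(\mathcal O_W)>0$, a contradiction. Otherwise $\chi(\mathcal O_W)\geq3$, so $W$ is itself hyper-Kähler or a product of two K3 surfaces.

For a product, $A=1$ and $\chi(\mathcal O_W)=4$. These give $(z-1)(z^2-2z+12)=0$. Hence $z=1$, $a=128$ and $P(-1)<0$, which is absurd.

So $W$ is hyper-Kähler. By Guan's theorem [Gua], in the form [DHMV, Lemma 4.1], the number $k=288A$ is an integer. Either $k=225$ and $b_2(W)=23$, or $240\le k\le262$. Our equations become
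$$k(z-1)(z-2)(z+3)=108z^2(3z-7),\qquad\frac{k(13-3z)}{9z^2}\in\mathbb Z.$$
If $z$ is a $3$-adic integer, the second condition gives $9\mid k$. If it is not, the first one does. For $k=243,252,261$, the first condition says that $z$ is a root of
$$3z^3-28z^2+63z-54,\qquad2z^3-21z^2+49z-42,\qquad7z^3-84z^2+203z-174,$$
respectively. The first cubic has no root modulo $7$. The second, and the reciprocal of the third, are Eisenstein at $7$.

Therefore $k=225$ and $(z-5)(11z^2-29z+30)=0$. So $z=5$, $r=1$ and $a=4$, and all the claims follow. ∎

*Proof of Theorem 2.1.* By [FWZ], $W$ is of $\mathrm{K3}^{[2]}$-type. From (2) we get $(\alpha,\alpha)=2q(\alpha)$ and $\int c^2=60$. Riemann–Roch for $N$ then gives $\int c_2(W)c=84$. It remains to prove (1) and that $b:=b_2(X)$ equals $7$.

Define $\varphi$ by $\int_Wcxy=(\varphi x,y)$. View $c\in\mathrm{Sym}^2\Lambda_{\mathbb Q}$ as a symmetric endomorphism $s$. Then
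$$\varphi=\operatorname{tr}s+2s,\qquad \int c_2(W)c=30\operatorname{tr}s,\qquad \int c^2=(\operatorname{tr}s)^2+2\operatorname{tr}s^2.$$
Hence $\operatorname{tr}\varphi=70$ and $\operatorname{tr}\varphi^2=316$.

A class $\beta\in T^\perp$ has type $(1,1)$ on every deformation of $(X,W)$. So the linear form $\alpha\mapsto\int_Wc\beta\alpha$ vanishes on all nearby periods, and is zero on $T$. Thus $\varphi$ preserves $T$ and the negative definite space $T^\perp$. By (2), $\varphi=6$ on $T$.

We claim that every eigenvalue $\lambda$ of $\varphi$ on $T^\perp$ is at most $2$. Fix a Kähler class $\omega$ on $X$, and let $u=\omega-te$ with $0<t<\sqrt{q(\omega)}$. By Lemma 2.3, the form $\int yy'u^2$ is non-degenerate on $H^{2,2}(Y,\mathbb R)$ and on its subspace $uH^{1,1}(Y,\mathbb R)$. For small $t$ it is positive definite on the orthogonal complement of this subspace, by the Hodge–Riemann relations. By continuity the same holds for all such $t$.

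Let $\beta$ be an eigenvector for $\lambda$, and let $y$ be its push-forward from $\mathbb P(N)$. Then $y$ lies in this complement, because $\int_W\beta\alpha^3=\int_Wc\beta\alpha=0$ for all $\alpha\in T$. Therefore
$$0<\int_{\widetilde X} y^2u^2=-\int_W\beta^2(\omega^2-t^2c)=-(\beta,\beta)\bigl(2q(\omega)-\lambda t^2\bigr),$$
which proves the claim.

The numbers $\mu_i=2-\lambda_i\ge0$ satisfy $\sum\mu_i=4b-24$ and $\sum\mu_i^2=128-16b$. These two sums are non-negative and can only vanish together, so $b=7$. Then $\sum\mu_i^2=(\sum\mu_i)^2=16$. So exactly one $\mu_i$ is non-zero, and it equals $4$. This is (1). ∎

## 3. The orthogonal lattice

Let $L=\Lambda\cap T^\perp$, with the positive definite form $\langle\,,\rangle=-(\,,)$. We call $|v|^2=\langle v,v\rangle$ the *norm* of $v$.

The projection $x\mapsto x_L=x-x_T$ maps $\Lambda^*$ onto $L^*$. The image $L'$ of $\Lambda$ has index at most $2$ in $L^*$, and its dual is $L^\#=\Lambda^*\cap T^\perp$. For $v\in L^*$ put $j(v)=\langle v,\nu\rangle$. We call $v$ *odd* if $j(v)$ is odd.

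**Proposition 3.1.** *The even lattice $L$ has no vector of norm $2$, and $L^*/L$ is generated by $8$ elements. We have $|\nu|^2=16$ and*
$$2|v|^2+j(v)^2/8\in\mathbb Z\qquad\text{for all }v\in L^*.\tag{3}$$

Put $n=|\nu|^2$. We need an integrality statement and a vanishing statement.

**Lemma 3.2.** *For all $v\in L^*$ we have $2|v|^2+2j(v)^2/n\in\mathbb Z$.*

*Proof.* For $x\in\Lambda$, the index
$$\chi(N\otimes x)=2\chi(x)-2-\tfrac12(\varphi x,x)\tag{4}$$
is an integer. So $(\varphi x,x)$ is even.

Next, $(\varphi x,x)$ is odd for $x\in\Lambda^*\setminus\Lambda$. Suppose first that $(x,x)=-\frac12$. A parallel transport takes $\pm4x$ to the Hilbert–Chow divisor of some $S^{[2]}$. There $\frac1{24}c_2+\frac12x^2$ is the class of the surface of subschemes through a given point, as one checks by pairing with $\mathrm{Sym}^2H^2$. Hence $\frac{84}{24}+\frac12(\varphi x,x)$ is an integer.

Fix such an $x$. For $y\in\Lambda$ we have
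$$(\varphi(x+y),x+y)\equiv1+(\varphi(2x),y)\pmod2.$$
By the case just treated, $(\varphi(2x),y)$ is even when $y=-2x$, and when $y$ is isotropic and orthogonal to $x$. These vectors generate $\Lambda$, which proves the assertion.

Thus $(\varphi x,x)\equiv2(x,x)\pmod 2$ on all of $\Lambda^*$. The lemma follows from (1), since $(x_T,x_T)=(x,x)+|x_L|^2$ and $2(x,x)\in\mathbb Z$. ∎

The next argument uses the square of the Atiyah class as a Casimir operator, as in Rozansky–Witten theory [Kap].

**Lemma 3.3.** *If $x\in L$ and $|x|^2\ne6$, then $\chi(N\otimes x)\ge0$.*

*Proof.* The line bundle $\mathcal O(x)$ has degree zero for the metric induced from $X$, so $N(x)$ is hyperholomorphic. By Verbitsky's Lefschetz theorem for such bundles [Ver96, §4], multiplication by $\bar\sigma$ is an isomorphism $H^1(N(x))\to H^3(N(x))$. It suffices to show that it is zero.

Let $\eta\in\mathrm{Ext}^1(\mathcal O(-x),N)$. By naturality, $\eta$ intertwines the squares of the Atiyah classes of $\mathcal O(-x)$ and $N$. These squares are $x^2$ and $-c\cdot\mathrm{id}$, the latter by Cayley–Hamilton for the trace-free curvature of $N$. Hence $(c+x^2)\eta=0$ in $H^3(\Omega^2_W\otimes N(x))$.

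Now contract with $\sigma^{-1}$. The contraction of $c+x^2$ is $\kappa\bar\sigma$, where $\kappa$ is a non-zero multiple of
$$\int_W(c+x^2)\sigma\bar\sigma=(6-|x|^2)(\sigma,\bar\sigma).$$
So $\kappa\neq0$ and $\bar\sigma\eta=0$. ∎

*Proof of Proposition 3.1.* We may deform $X$ so that it is projective. The classes in $L$ are algebraic and orthogonal to an ample class, so none of them is a root. The group $L'/L$ is a quotient of $\Lambda/L\cong\mathbb Z^7$, so $L^*/L$ is generated by $8$ elements.

Polarizing Lemma 3.2 gives
$$4v+4j(v)\nu/n\in L\qquad\text{for all }v\in L^*.\tag{5}$$
Choose $v$ with $j(v)=1$. The vector in (5) has norm $8(2|v|^2+2/n)+32/n$, which must be even. So $n\in\{4,8,16\}$.

By (1) and (4), $\chi(N\otimes\nu)$ equals $-6$ for $n=4$ and $-8$ for $n=8$. Lemma 3.3 excludes both. ∎

We record three consequences of (3) and (5):

- $16L^*\subset L$;
- $j(y)\in4\mathbb Z$ for $y\in L^\#$;
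- odd vectors have norm in $-\frac1{16}+\frac12\mathbb Z$.

**Lemma 3.4.** *Let $v\in L^*$ be odd. Then $v=x_L$ for a coroot $x$. Its square is $-2$ if $v\in L'$, and $-\frac12$ otherwise.*

*Proof.* Choose a lift $x\in\Lambda^*$ of $v$, with $x\in\Lambda$ if $v\in L'$. Its square is correct modulo $2$. We adjust it by a vector of $T_{\mathbb Z}=T\cap\Lambda$.

We have $16x_T\in T_{\mathbb Z}$, and $k=16(x_T,x_T)$ is odd. Adding $16sx_T$ to $x$ changes the square by $2k(s+8s^2)$. This takes every value in $2\mathbb Z_2$ as $s$ ranges over $\mathbb Z_2$, so the problem has a $2$-adic solution. At odd primes $T_{\mathbb Z}$ is unimodular of rank $7$, so there is a local solution too.

For an indefinite lattice of rank at least $4$, local representations of a non-zero integer can be approximated by global ones [Cas, Chapter 9, Theorem 1.5]. Applied to vectors congruent to $16x_T$ modulo $16T_{\mathbb Z}$, this gives a lift with the required square. It is a coroot, since $(x,\nu)$ is odd. ∎

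## 4. A torus quotient

We regard classes on $X$ as classes on $W$, so that $(E,E)=2q(E)$.

**Proposition 4.1.** *Let $f\colon X\to X_0$ be a birational morphism of normal projective varieties, with exactly one exceptional prime divisor $E$. Put $m=-(E,E)$, and let $\alpha$ be ample on $X_0$. Then $f(E)$ is a fourfold of degree $3m\,q(\alpha)^2$, and $m\le64$. If $m=64$, then $X$ is of $\mathrm{Kum}^3$-type.*

*Proof.* We have $q(E,\alpha)=0$, so $m>0$ and $\int E^2\alpha^4=-6m\,q(\alpha)^2$. Hence $\dim f(E)=4$. At a general point of $f(E)$, the map $f$ is the minimal resolution of a Du Val singularity $\mathbb C^2/H$, times $\mathbb C^4$.

We may assume that $\alpha$ is very ample, and we cut $X_0$ by four general hyperplanes. The reduced exceptional curve over a Du Val point has square $-2$. So the surface obtained has $3m\,q(\alpha)^2$ singular points, and this is the degree of $f(E)$.

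If the Du Val singularity has rank $k$, the orbifold Chern class of $X_0$ satisfies
$$\hat c_2(X_0)\,\alpha^4=\Bigl(288-3m\bigl(k+1-\tfrac1{|H|}\bigr)\Bigr)q(\alpha)^2\le\tfrac92(64-m)\,q(\alpha)^2.$$
For a projective klt variety with trivial canonical class this number is non-negative [GKPT]. It vanishes only for quotients of abelian varieties by finite groups acting freely in codimension one [LT]. So $m\le64$.

Suppose $m=64$. Then $|H|=2$ and $X_0=B/\Gamma$, with $B$ an abelian sixfold. The group $\Gamma$ is symplectic, and we may assume it contains no translations.

Since $X_0$ is simply connected, $\Gamma$ is generated by stabilizers, and these are generated by reflections. The singular locus of $X_0$ has only one component of codimension two. So $\Gamma$ is generated by one conjugacy class of reflections of order $2$.

Let $V$ be the tangent space of $B$. We have $b_2(X_0)=6$, so $V$ has a unique invariant $2$-form up to scalars, and $\dim\mathrm{End}_\Gamma V=h^{1,1}(X_0)=4$. A symplectic sum of four distinct irreducible representations has at least two independent invariant $2$-forms. Hence $V=R\oplus R$ with $R$ irreducible.

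From $\bigwedge^2V=\mathrm{Sym}^2R\oplus(\bigwedge^2R)^{\oplus3}$ we see that $R$ is orthogonal. So $\Gamma$ is a Coxeter group of type $A_3$, $B_3$ or $H_3$. Type $B_3$ is not generated by one class of reflections. Type $H_3$ has an irrational character, while $H^1(B,\mathbb C)\cong R^{\oplus4}$ is defined over $\mathbb Q$. Thus $\Gamma=\mathfrak S_4$.

The fixed loci of the three simple reflections contain translates of transversal subtori. So they have a common point, which we take as origin. Let $A\subset B$ be the image of $1-(12)$. There is an equivariant isogeny
$$\{(a_1,\dots,a_4)\in A^4:\textstyle\sum a_i=0\}\longrightarrow B,\qquad(a,-a,0,0)\mapsto a.$$
One defines it on the simple roots and checks equivariance on tangent spaces.

If $y$ is in its kernel, so is $y-(ij)y$. This point is conjugate to some $(a,-a,0,0)$, and therefore vanishes. So the kernel consists of diagonal points.

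If the kernel is non-trivial, it contains $(\tau,\tau,\tau,\tau)$ with $\tau$ of order $2$. For general $a$, the image of $(a,a+\tau,-a,-a+\tau)$ is then fixed by $(12)(34)$ and by no transposition. This is impossible, since stabilizers are generated by reflections.

So the isogeny is an isomorphism, and $X$ is birational to the generalized Kummer variety $K^3(A)$. We conclude by [Huy, Theorem 4.6]. ∎

## 5. Contractions of the fixed fourfold

This section is devoted to the following result.

**Proposition 5.1.** *Assume that $X$ is not of $\mathrm{Kum}^3$-type. Let $x$ be a coroot with $x_L$ odd and $(x_T,x_T)<0$. Then $x\in\Lambda$ and $(x_T,x_T)=-\frac1{16}$. Moreover there is a root $x'$ with $x'_T=x_T$ and $(x,x')=1$.*

The statement is invariant under parallel transport. By surjectivity of the period map [Huy], we may assume that $X$ is projective and that $\mathrm{NS}(X)_{\mathbb Q}$ is spanned by $x_T$ and a class $\alpha\perp x_T$ in the positive cone.

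A monodromy operator moves $\alpha$ into the closed movable cone [Mar11, Theorem 6.18]. It then becomes nef on a birational hyper-Kähler model [MZ]. Both steps are parallel transports, so we may assume that $\alpha$ is nef.

Let $f\colon X\to X_0$ be the $g$-equivariant contraction defined by $\alpha$. Let $D_i\subset W$ be the contracted prime divisors, with general contracted curves $\ell_i$. Up to sign, $x$ is a non-negative integral combination of the $\ell_i$ in one connected component $\Delta$ of their Dynkin diagram.

### Four-dimensional slices

Fix $i$. Then $f(D_i)$ is a surface. On a $g$-stable affine open subset of $X_0$ meeting it, choose invariant functions $h_1,h_2$ which are generically coordinates on $f(D_i)$. Their Poisson bracket on $X$ descends to this open subset.

Their Hamiltonian vector fields are $g$-invariant, hence tangent to $W$. At a general point of $D_i$ they give a basis of the symplectic plane $TD_i/T\ell_i$. So, after shrinking the open subset, we may assume that $\{h_1,h_2\}$ vanishes nowhere.

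Let $U\subset X$ be the connected component, containing a curve $\ell_i$, of a general fibre of $(h_1,h_2)$. It is a smooth symplectic fourfold, projective and birational over an affine variety. We have $T_X|_U=T_U\oplus\mathcal O^{\oplus2}$, and $g$ acts trivially on the second summand.

By Theorem 2.1, the fixed locus of $g$ on $U$ is therefore the symplectic surface $S=U\cap W$, *with no isolated points*. The complete curves in $S$ form ADE configurations.

We will use the theorem of Wierzba and Wiśniewski [WW, Theorem 1.1]: *the exceptional locus of a small projective contraction of a smooth quasi-projective symplectic fourfold is a disjoint union of Lagrangian planes.*

**Lemma 5.2.** *The map $f$ contracts a unique prime divisor $E$. We have $(E,E)=-16$, the integer $(E,x)$ is odd, and $f(W)\ne f(E)$.*

*Proof.* If $f$ were small, the fibre containing $\ell_i$ would be a $g$-stable Lagrangian plane in $U$. It is not contained in $S$, so $g$ has an isolated fixed point on it. At that point $g$ acts by $-1$ on a Lagrangian subspace of $T_U$, hence on all of $T_U$. This contradicts the absence of isolated fixed points.

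So $f$ contracts a divisor $E$. It is unique and proportional to $x_T$, since $X$ has Picard rank $2$. Put $m=-(E,E)$. Then
$$16(E,x)^2/m=-16(x_T,x_T)\equiv1\pmod8.$$
As $m<64$ by Proposition 4.1, it follows that $(E,x)$ is odd and $m=16$.

Finally, $f(E)$ has degree $48q(\alpha)^2$, whereas the fourfold $f(W)$ has degree at most $\int_W\alpha^4=12q(\alpha)^2$. ∎

For a curve $C$ contracted by $f$, put $d(C)=-E\cdot C$. This is a positive integer. Since $W\not\subset E$, we can write
$$E|_W=\sum m_iD_i,\qquad m_i\ge1.$$

Consider the smooth symplectic fourfold $\overline U=\mathrm{Bl}_S(U)/\langle g\rangle$. The classes $E$ and $e$ descend to line bundles on it, and the branch divisor $\Sigma=\mathbb P(N|_S)$ has class $2e$. For a complete curve $C\subset\overline U$ other than a fibre of $\Sigma\to S$, we have $d(C)>0$. We call $e\cdot C/d(C)$ its *slope*.

Let $\ell\subset S$ be a complete curve with $N|_\ell=\mathcal O(k)\oplus\mathcal O(-k)$, where $k\ge0$. The maximal slope on the ruled surface $\mathbb P(N|_\ell)$ is $k/d(\ell)$. For $k>0$ it is attained only by the negative section.

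**Lemma 5.3.** *All slopes are at most $1$. A curve of slope $1$ meets $\Sigma$ only over curves $\ell\subset S$ with $d(\ell)=2$.*

*Proof.* By the cone and base point free theorems there is a maximal slope $\lambda$, and a contraction of $\overline U$ which contracts exactly the curves of slope $\lambda$. We may assume $\lambda>0$.

The divisors of $\overline U$ covered by complete curves come from $\Sigma$ and from $E$. A general such curve is a fibre of $\Sigma\to S$ in the first case. In the second it has slope $0$, because $f(W)\neq f(E)$. So the contraction is small, and its exceptional locus is a union of planes.

Let $\Pi$ be one of these planes. Then $\Pi\cap\Sigma$ is a plane curve of positive even degree. Its components are negative sections over curves of $S$.

Suppose $\Pi$ is tangent to $\Sigma$ at $p$. The Lagrangian space $T_p\Pi$ then contains the characteristic line of $\Sigma$, which is the direction of the fibre. So its image in the tangent space of $S$ is a line.

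Two components of $\Pi\cap\Sigma$ would meet at such a point. This is impossible, because the curves of $S$ meet transversally. So $\Pi\cap\Sigma$ is supported on one section $C$, over some curve $\ell$.

If the intersection were non-reduced, $\Pi$ would be tangent to $\mathbb P(N|_\ell)$ along $C$. But $C$ has positive normal bundle in $\Pi$ and negative normal bundle in $\mathbb P(N|_\ell)$.

Hence $\Pi\cap\Sigma=C$ is smooth, rational and of even degree, so it is a conic. Thus $e$ has degree $1$ on lines, $d(\ell)$ is even, and $\lambda=2/d(\ell)$. Both claims follow. ∎

**Lemma 5.4.** *If $d(\ell_i)=1$, then $m_i=1$.*

*Proof.* By Lemma 5.3, $N|_{\ell_i}$ is trivial. So the normal bundle of $\ell_i$ in $X$ is $\mathcal O^{\oplus4}\oplus\mathcal O(-2)$. A rational curve in a hyper-Kähler sixfold moves in a family of dimension at least $4$ ([Ran], [AV, Theorem 4.1]). Hence the deformations of $\ell_i$ are unobstructed.

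Near $\ell_i$ they sweep out a smooth branch $E'$ of $E$. Its tangent bundle along $\ell_i$ contains $N$, so $E'$ is transversal to $W$.

The component of the space of stable maps containing $\ell_i$ is proper, and its curves cover $E$. They are all irreducible, because they have $d=1$.

Suppose $m_i\ge2$. Then $E$ has a second branch at a general point $p\in\ell_i$. Take curves of the family through points of this branch outside $E'$, and let these points tend to $p$. The limit is a curve $C\neq\ell_i$ through $p$ with $d(C)=1$.

This curve lies in the same fibre of $f$ as $\ell_i$, hence in $U$. It is not contained in $S$, since $p$ is general. Its transform in $\overline U$ has slope at least $1$ and meets $\Sigma$ over $p$. This contradicts Lemma 5.3. ∎

*Proof of Proposition 5.1.* Put $d_i=d(\ell_i)$. Summing over the neighbours of $i$ in the Dynkin diagram, we have
$$d_i=2m_i-\sum_{k\sim i}m_k>0.\tag{6}$$
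Since $(E,x)$ is odd, some $d_i$ with $i\in\Delta$ is odd. In particular $\Delta$ has at least two vertices. A root divisible by $2$ in $\Lambda^*$ is an isolated vertex, so $D_i$ and $\ell_i$ have the same class for all $i\in\Delta$.

The part $E_\Delta$ of $E|_W$ supported on $\Delta$ satisfies $-(E_\Delta,E_\Delta)\le16$. Suppose that $d_i\ge2$ for all $i\in\Delta$.

- If $\Delta$ has rank at least $3$, its Weyl vector has norm at least $5$. So $-(E_\Delta,E_\Delta)\ge20$.
- If $\Delta=A_2$, then $d_1\equiv d_2\pmod3$ and one of them is odd. So $-(E_\Delta,E_\Delta)=\frac23(d_1^2+d_1d_2+d_2^2)\ge18$.

Hence some vertex, say $1$, has $d_1=1$, and $m_1=1$ by Lemma 5.4. By (6) it has a unique neighbour, say $2$, and $m_2=1$. Applying (6) to this neighbour gives $\Delta=A_2$ and $d_2=1$.

Since $(E,x)$ is odd, we may assume $x=\pm\ell_1$. Then $(x_T,x_T)=-\frac1{16}$, and we take $x'=\pm\ell_2$ with the same sign. ∎

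## 6. Theta series and the proof of the main theorems

For $\gamma\in L^\#/L$ and $w=\exp(2\pi i\tau)$, put
$$\Theta_\gamma=\sum_{v\in L^*\text{ odd}}(-1)^{2\langle v,\gamma\rangle}w^{2|v|^2},\qquad\Psi_\gamma=\sum_{y\in L+\gamma}w^{|y|^2/2}-\sum_{y\in L+\gamma+\nu/2}w^{|y|^2/2}.$$
For $\gamma\neq0$, the sign in $\Theta_\gamma$ is positive exactly when $v\in L'$.

By Section 3, the exponents of $\Theta_\gamma$ lie in $\frac78+\mathbb Z$. Those of $\Psi_\gamma$ lie in $\mathbb Z$ for $\gamma=0$, and in $\frac14+\mathbb Z$ otherwise.

**Lemma 6.1.** *Suppose $\Theta_\gamma\ne0$. Let $a$ and $b$ be the lowest exponents of $\Theta_\gamma$ and $\Psi_\gamma$, and let $c\in[0,1)$ be such that $a+b+c\in\mathbb Z$. Then $a+b+c\le4$. If equality holds, then up to non-zero constants*
$$\Theta_\gamma=w^a\bigl(1+8(c-b)w+\cdots\bigr),\qquad\Psi_\gamma=w^b\bigl(1+8(c-a)w+\cdots\bigr).$$

*Proof.* By Poisson summation, $\Theta_\gamma(-1/(4\tau))$ is a non-zero multiple of $\tau^8\Psi_\gamma(\tau)$. Both $\Theta_\gamma^8$ and $\Psi_\gamma^8$ have period $1$. The group $\Gamma_0(4)/\pm1$ is generated by $\tau\mapsto\tau+1$ and its conjugate under $\tau\mapsto-1/(4\tau)$. So $\Theta_\gamma^8$ is a modular form of weight $64$ for $\Gamma_0(4)$. It is holomorphic at the cusps, being a polynomial in theta series.

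Such a form has $32$ zeros on $X_0(4)$. Its orders at $\infty$ and $0$ are $8a$ and $8b$, and its orders in the upper half-plane are divisible by $8$. Hence its order at the cusp $\frac12$ is at least $8c$. This proves the inequality.

In case of equality, $\Theta_\gamma^8$ is a multiple of $F_\infty^{8a}F_0^{8b}F_{1/2}^{8c}$. Here
$$F_\infty=w+4w^3+\cdots,\qquad F_0=1-8w+\cdots,\qquad F_{1/2}=1+8w+\cdots$$
are the forms of weight $2$ whose only zero is at the indicated cusp. The same holds for $\Psi_\gamma$, with $a$ and $b$ exchanged. ∎

*Proof of Theorem 1.1.* A manifold of $\mathrm{Kum}^3$-type has an automorphism as in the statement, by [Flo, §2]. Conversely, let $(X,g)$ be as in Section 2, and assume that $X$ is not of $\mathrm{Kum}^3$-type.

Lemma 3.4 and Proposition 5.1 give three facts about odd vectors of $L^*$.

- (a) None has norm $\frac7{16}$.
- (b) None in $L'$ has norm $\frac{15}{16}$ or $\frac{23}{16}$.
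- (c) If $v\in L'$ is odd of norm $\frac{31}{16}$, there is an odd $v'$ of the same norm with $v-v'\in L$ and $|v-v'|^2=6$.

*Step 1: $\Theta_\gamma=0$ for $\gamma\neq0$.* Suppose not. By (a) we have $a\ge\frac{15}8$. A vector $y$ of norm $\frac12$ contributing to $\Psi_\gamma$ would give $2y\in L$ of norm $2$, so $b\ge\frac54$. Since $c=\frac78$, equality holds in Lemma 6.1. So $\Theta_\gamma$ is a non-zero multiple of
$$w^{15/8}-3w^{23/8}+\cdots.$$
By (b), both of these coefficients of $\Theta_\gamma$ are non-positive, a contradiction.

Step 1 and (b) show that all odd vectors have norm at least $\frac{31}{16}$. Apply Lemma 6.1 to $\Theta_0\neq0$. It gives $(a,b,c)=(\frac{31}8,0,\frac18)$ and
$$\Psi_0=1-30w+\cdots.$$
So odd vectors of norm $\frac{31}{16}$ exist, and by Step 1 one of them lies in $L'$. We fix $v$ and $v'$ as in (c).

*Step 2: an orthogonal frame.* The lattice $M=L+\mathbb Z\nu/2$ is even. By the expansion of $\Psi_0$, it has exactly $30$ vectors of norm $2$, say $\pm r_1,\dots,\pm r_{15}$. They all lie in $L+\nu/2$.

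The vectors $r_i\pm r_k$ lie in $L$ and so do not have norm $2$. Hence the $r_i$ are pairwise orthogonal. Moreover $j(r_i)\in\{0,\pm4\}$. If $j(r_i)=\pm4$, then $\nu/2\mp r_i\in L$ would have norm $2$. Thus $r_1,\dots,r_{15},\nu$ is an orthogonal basis of $L_{\mathbb Q}$.

An odd vector pairs with each $r_i$ in $\frac12+\mathbb Z$. Since $\frac{31}{16}=\frac{15}8+\frac1{16}$, both $v$ and $v'$ have the form
$$\tfrac14\sum_{i=1}^{15}\pm r_i\ \pm\tfrac1{16}\nu.$$
As $j(v-v')\in4\mathbb Z$ and $|v-v'|^2=6$, we get $v-v'=\frac12\sum_{i\in I}\pm r_i$ with $|I|=12$.

*Step 3: a binary code.* Any $y\in L$ can be written as $\frac12\sum a_ir_i+\frac k4\nu$ with integers $a_i,k$. Since $|y|^2$ is an integer, $\sum a_i$ is even. Since $\langle y,v\rangle$ is an integer, $k$ is even too. Therefore
$$M=\Bigl\{\tfrac12\sum a_ir_i\ :\ (a_i\bmod2)\in\mathcal C\Bigr\}\oplus\mathbb Z\tfrac\nu2$$
for a linear code $\mathcal C\subset\mathbb F_2^{15}$.

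The weights of $\mathcal C$ are divisible by $4$, because $M$ is even. Weight $4$ does not occur, as it would give further vectors of norm $2$. Weight $12$ does occur, by Step 2.

Let $d=\dim\mathcal C$. Summing the weights of all words gives
$$8(2^d-1)+4\le15\cdot2^{d-1},$$
so $d\le3$. Then $M^*/M$ contains $\mathcal C^\perp/\mathcal C$, which has dimension at least $9$ over $\mathbb F_2$. But $M^*/M$ is a subquotient of $L^*/L$, which is generated by $8$ elements. This contradiction proves the theorem. ∎

*Proof of Theorem 1.2.* The age of a symplectic transformation is half the codimension of its fixed space. By the Reid–Tai criterion, $X/G$ is terminal unless some element of $G\setminus\{1\}$ fixes a fourfold. So the first statement follows from Theorem 1.1.

The quotient $X/G_X$ has a crepant resolution by [Flo, Theorem 1.1]. Conversely, suppose that $X/G$ has one. Every element of $G$ has holomorphic Lefschetz number $4$, hence a fixed point. Stabilizers are generated by reflections, so $G$ is generated by automorphisms fixing a fourfold. By Theorem 1.1 and Lemma 2.2, $X$ is of $\mathrm{Kum}^3$-type and $G\subset G_X$.

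We recall two facts from [Flo, §2 and the proof of Proposition 4.2]. The $16$ involutions fixing a fourfold form the non-trivial coset of a subgroup of index $2$ in $G_X$. Any three of their fourfolds meet in a point which lies on no fourth one.

Let $g\in G$ be one of these involutions, and let $g_1\in G_X$ be any other. Choose a third one $g_2$, and put $g_3=gg_1g_2$. Let $p$ be a common point of the fourfolds fixed by $g_1,g_2,g_3$.

The stabilizer of $p$ in $G$ is generated by a subset of $\{g_1,g_2,g_3\}$, and it contains $g=g_1g_2g_3$. So it contains all three. In particular $g_1\in G$, and hence $G=G_X$. ∎

## References

[AV] E. Amerik, M. Verbitsky, *Rational curves on hyperkähler manifolds*, IMRN (2015).

[BL] B. Bakker, C. Lehn, *The global moduli theory of symplectic varieties*, J. reine angew. Math. 790 (2022).

[BGMM] V. Bertini, A. Grossi, M. Mauri, E. Mazzon, *Terminalizations of quotients of compact hyperkähler manifolds by induced symplectic automorphisms*, Épijournal Géom. Algébrique 9 (2025).

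[Cam] C. Camere, *Symplectic involutions of holomorphic symplectic four-folds*, Bull. Lond. Math. Soc. 44 (2012).

[Cas] J. W. S. Cassels, *Rational quadratic forms*, Academic Press, 1978.

[DHMV] O. Debarre, D. Huybrechts, E. Macrì, C. Voisin, *Computing Riemann–Roch polynomials and classifying hyper-Kähler fourfolds*, J. Amer. Math. Soc. 37 (2024).

[Elk] N. Elkies, *A characterization of the $\mathbb Z^n$ lattice*, Math. Res. Lett. 2 (1995).

[Flo] S. Floccari, *Sixfolds of generalized Kummer type and K3 surfaces*, Compos. Math. 160 (2024), arXiv:2210.02948.

[FF] S. Floccari, L. Fu, *The hyper-Kummer construction*, arXiv:2607.07528.

[FWZ] J. Fu, S. Wang, Z. Zheng, *Hyperkähler fourfolds with $b_2=23$ are of $K3^{[2]}$ type*, arXiv:2612.04197.

[Fuj] A. Fujiki, *On the de Rham cohomology group of a compact Kähler symplectic manifold*, Adv. Stud. Pure Math. 10 (1987).

[GKPT] D. Greb, S. Kebekus, T. Peternell, B. Taji, *The Miyaoka–Yau inequality and uniformisation of canonical models*, Ann. Sci. Éc. Norm. Supér. 52 (2019).

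[Gua] D. Guan, *On the Betti numbers of irreducible compact hyperkähler manifolds of complex dimension four*, Math. Res. Lett. 8 (2001).

[HT] B. Hassett, Y. Tschinkel, *Hodge theory and Lagrangian planes on generalized Kummer fourfolds*, Mosc. Math. J. 13 (2013).

[Huy] D. Huybrechts, *Compact hyperkähler manifolds: basic results*, Invent. Math. 135 (1999); erratum, 152 (2003).

[Kap] M. Kapranov, *Rozansky–Witten invariants via Atiyah classes*, Compos. Math. 115 (1999).

[LL] E. Looijenga, V. Lunts, *A Lie algebra attached to a projective variety*, Invent. Math. 129 (1997).

[LT] S. Lu, B. Taji, *A characterization of finite quotients of abelian varieties*, IMRN (2018).

[Mar11] E. Markman, *A survey of Torelli and monodromy results for holomorphic-symplectic varieties*, Springer Proc. Math. 8 (2011).

[Mar13] E. Markman, *Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections*, Kyoto J. Math. 53 (2013).

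[MZ] D. Matsushita, D.-Q. Zhang, *Zariski F-decomposition and Lagrangian fibration on hyperkähler manifolds*, Math. Res. Lett. 20 (2013).

[NW] M. Nieper-Wißkirchen, *Hirzebruch–Riemann–Roch formulae on irreducible symplectic Kähler manifolds*, J. Algebraic Geom. 12 (2003).

[Nik] V. Nikulin, *On Kummer surfaces*, Math. USSR Izv. 9 (1975).

[Ran] Z. Ran, *Hodge theory and deformations of maps*, Compos. Math. 97 (1995).

[Ver96] M. Verbitsky, *Hyperholomorphic bundles over a hyperkähler manifold*, J. Algebraic Geom. 5 (1996).

[Ver00] M. Verbitsky, *Holomorphic symplectic geometry and orbifold singularities*, Asian J. Math. 4 (2000).

[WW] J. Wierzba, J. Wiśniewski, *Small contractions of symplectic 4-folds*, Duke Math. J. 120 (2003).
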